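\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newcommand{\sub}{\par\medskip\refstepcounter{subsection}\noindent\textbf{\thesubsection}\ \ }

\newcommand{\x}{\times}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
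\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Pre}{\mathrm{Pre}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mon}{\mathrm{Mon}}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Span}{Span}

\title{Cartesian Higher Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorem that cartesian bicategories are symmetric monoidal is extended to $(\infty,n)$-categories, for all $n\le\omega$, and is given a converse and a uniqueness clause. When every object has a dual, it is shown that there is no other monoidal structure whatever with the same unit. Without duals this can fail, even in the locally ordered case.
\end{abstract}

\section{Introduction}

\sub
Carboni, Kelly, Walters, and Wood \cite{CKWW}, extending the locally ordered theory of \cite{CW}, call a bicategory $\bB$ \emph{precartesian} when finite products exist both in its subbicategory of maps (left adjoints) and in its hom-categories. The formula
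\[R\ox S=p^*Rp\wedge r^*Sr\]
then defines a lax functor $\bB\x\bB\to\bB$, and the terminal object $I$ for maps gives a lax functor $\one\to\bB$. If these are pseudofunctors, $\bB$ is \emph{cartesian}. Their main theorem \cite[4.6]{CKWW} says that $\ox$ and $I$ then belong to a symmetric monoidal structure. It is natural to ask
\begin{enumerate}
\item[i)] whether the same is true in higher dimensions;
\item[ii)] whether the structure, with all its coherence data, is unique;
\item[iii)] how little need be known of a monoidal structure in order to recognize it as this one.
\end{enumerate}

For $0\le k<n\le\omega$ we define \emph{$k$-precartesian} and \emph{$k$-cartesian} $(\infty,n)$-categories. For $k=0$ both words mean that finite products exist. For $k=1$ they are the direct analogues of the notions above. Larger values of $k$ allow the homs to be cartesian in their turn, as happens for iterated spans. Call a monoidal structure \emph{compatible} if its unit and multiplication preserve the finite products which occur in the definition of $k$-precartesian. Theorem \ref{main} answers i) and ii): for $1\le l\le\infty$, \emph{the space of compatible $E_l$-monoidal structures on a $k$-precartesian $\bB$ is contractible if $\bB$ is $k$-cartesian, and is empty otherwise}. It also makes each functor which preserves these products monoidal in a unique way.

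The answer to iii) is less expected. Theorem \ref{rigid} says that, if $k\ge1$ and each object of the $k$-cartesian $\bB$ has a dual, then \emph{the space of all $E_l$-monoidal structures on $\bB$ with unit $I$ is contractible}. Nothing is assumed about the competing tensor product, not even its values on objects. So relations, spans, and profunctors each admit just one monoidal structure with the terminal object as unit. We have not found this stated even for bicategories. Proposition \ref{counter} shows that the duals cannot be dispensed with: in general the monoidal structure is not determined even by its restriction to maps.

\sub
Much of our method has precedents. The passage from products in a double category to a monoidal structure on a bicategory goes back to Verity \cite{Ve}, Garner and Gurski \cite{GG}, and Shulman \cite{Sh2}. It was made functorial, with cartesian bicategories among the examples, by Wester Hansen and Shulman \cite{WS}. Patterson \cite{Pa} showed that the cartesian equipments of \cite{Al} have underlying cartesian bicategories, and Ruit \cite{Ru} assembled levelwise products into monoidal double $\infty$-categories. In view of these works, bare existence for $k=1$ and $n=2$ was to be expected; the case $k=0$ is well known. Trimble \cite{Tr} has sketched a theory of cartesian tricategories, and the symmetric monoidal structure on iterated spans is due to Haugseng \cite{H2}.

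As to uniqueness, \cite[4.2]{CKWW} identifies the pseudofunctor $\ox$ among those which induce both the products of maps and the local products. Closer in spirit to Theorem \ref{rigid} is \cite{CGGMP}, where categories of finite matrices over suitable semirings are shown to have only one symmetric monoidal structure that is bilinear and compact closed. We do not require the competing structure to be symmetric, or closed, or to preserve any limits or colimits.

Section 2 collects what we need about finite products. In Section 3 we encode a higher category as a diagram of $(\infty,1)$-categories, from which it can be recovered, and whose values have finite products in the precartesian case. Section 4 deduces Theorem \ref{main}, and Section 5 treats duals.

\section{Higher Categories with Finite Products}

\sub\label{conv}
From now on \emph{category} means $(\infty,1)$-category and \emph{$n$-category} means $(\infty,n)$-category. \emph{Bicategory} keeps its classical meaning, so that a bicategory is a 2-category whose homs are ordinary categories. We write $\Cat_n$ for the category of small $n$-categories, enlarging the universe when examples require it, and $\Cat=\Cat_1$. The category $\Cat_\omega$ is the limit of the $\Cat_n$ along the functors which discard the non-invertible top cells, and $\omega-1=\omega$. An $n$-category $\bB$ has an underlying category $U\bB$ and a space of objects $\bB^\simeq$.

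For a category $\cV$ with finite products, $\Fl\cV$ denotes the category of \emph{flagged $\cV$-categories}, the categorical algebras of \cite{GH}. Such an object is a space $K$ of objects together with a functor $\Delta_K\op\to\cV$, defined on lists of points of $K$, which sends each list to the product of its values on consecutive pairs. We use the following facts, for which see \cite{GH}, \cite[Section 7]{H1}, and, when $n=\omega$, \cite{Go}.
\begin{enumerate}
\item[E1)] $\Fl\cV$ has finite products, formed on objects and on homs. A functor $F$ which preserves finite products induces, functorially, a change of enrichment $F_*$. This preserves finite products, leaves spaces of objects unchanged, and is fully faithful if $F$ is so. If $J$ has an initial object then $\Fl\Fun(J,\cV)$ is the full subcategory of $\Fun(J,\Fl\cV)$ given by the diagrams whose space of objects is constant.
\item[E2)] $\Cat_n$ is presentable and cartesian closed. It is the full subcategory of $\Fl\Cat_{n-1}$ given by the objects whose underlying Segal space is complete. The inclusion has a left adjoint, \emph{completion}, which preserves finite products and whose unit is fully faithful and essentially surjective.
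\item[E3)] $\Fl\Cat$ is equivalent to the category of functors $A\colon\Delta\op\to\Cat$ which satisfy the Segal condition and have $A_0$ a space.
\end{enumerate}
We call a functor $\Delta\op\to\Cat$ a \emph{simplicial category}. An \emph{$E_l$-monoidal} $n$-category is an $E_l$-monoid in $\Cat_n$; \emph{monoidal} means $l=1$ and \emph{symmetric monoidal} means $l=\infty$. For bicategories the cases $l=1,2,3,\infty$ are the classical monoidal, braided, sylleptic, and symmetric monoidal bicategories \cite{Ste}.

\sub\label{semi}
A category $\cC$ with finite products is \emph{semiadditive} if it is pointed and its finite products are also coproducts. This holds if and only if the forgetful functor $\Mon_{E_\infty}(\cC)\to\cC$ is an equivalence \cite[2.3]{GGN}. In that case $\Mon_{E_l}(\cC)\to\cC$ is an equivalence for all $l$, by the description \cite[2.4.3.9]{HA} of the algebras for a unital operad in a cocartesian monoidal category.

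Semiadditivity passes to functor categories, and to full subcategories closed under finite products. The category $\Cat^\x$ of categories with finite products, and functors preserving them, is semiadditive. Indeed, by \cite[2.4.1.9]{HA} it is a full subcategory, closed under finite products, of the semiadditive $\Mon_{E_\infty}(\Cat)$.

\begin{lemma}\label{retract}
Let $N\colon\cC\to\cC'$ and $H\colon\cC'\to\cC$ be finite product preserving functors between categories with finite products, with $HN\simeq1$. If $\cC'$ is semiadditive then so is $\cC$.
\end{lemma}
\begin{proof}
The functor $\Mon_{E_\infty}(\cC)\to\cC$ is a retract of the equivalence $\Mon_{E_\infty}(\cC')\to\cC'$.
\end{proof}

\sub\label{kappa}
A \emph{unital multiplication} on an object $C$ of a category with finite products consists of arrows $1\to C$ and $\bx\colon C\x C\to C$ satisfying the two unit laws up to homotopy. Suppose that $C$ is itself a category with finite products and that the unit is its terminal object. Then there is a natural arrow
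\[\kappa_{x,y}\colon x\bx y\to x\x y\]
whose components are $x\bx y\to x\bx1\simeq x$ and $x\bx y\to1\bx y\simeq y$. It is invertible when $x$ or $y$ is terminal. The next lemma is a form of the Eckmann--Hilton argument.

\begin{lemma}\label{EH}
In this situation $\bx$ preserves finite products if and only if $\kappa$ is invertible. If $\kappa$ is invertible in both $C$ and $C'$, then a functor $F\colon C\to C'$ which preserves the unit and the multiplication, up to natural equivalence, preserves finite products.
\end{lemma}
\begin{proof}
The components of $\kappa$ form the image under $\bx$ of the product cone $(x,1)\leftarrow(x,y)\to(1,y)$. This gives one implication, and the other holds because the functor $\x$ preserves finite products. Finally, $F$ carries the product cone $x\bx1\leftarrow x\bx y\to1\bx y$ to $Fx\bx F1\leftarrow Fx\bx Fy\to F1\bx Fy$, which is a product cone since $F1$ is terminal.
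\end{proof}

\sub\label{basenerve}
An $n$-category $\bB$ \emph{has finite products} if $\bB\to\bB\x\bB$ and $\bB\to\one$ have right adjoints in the 2-category of $n$-categories, whose hom-categories are the $U\Fun(\bB,\bC)$. This is the usual notion, in which the universal property is an equivalence of hom $(n-1)$-categories.

Fix a small dense full subcategory of $\Cat_n$ containing $[0]$ and $[1]$, and let $J$ be its opposite. Then $J$ has the initial object $o=[0]$. Define
\[N\colon\Cat_n\to\Fun(J,\Cat),\qquad N_T\bB=U\Fun(T,\bB).\]
This preserves finite products, and $N_o=U$. We have $(N_T\bB)^\simeq=\Cat_n(T,\bB)$, and by density the functor sending $\bB$ to this presheaf is fully faithful. So passage to spaces of objects defines a finite product preserving functor $H$, from the full image of $N$ to $\Cat_n$, with $HN\simeq1$.

\begin{proposition}\label{base}
For the functors $N$ and $H$ of \ref{basenerve}:
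\begin{enumerate}
\item[i)] If $\bB$ has finite products then $N\bB$ is a diagram in $\Cat^\x$. If $\bC$ also has finite products, and $F\colon\bB\to\bC$ is such that $UF$ preserves them, then each $N_TF$ preserves them.
\item[ii)] For any $\Phi\colon N\bB\to N\bC$, the functor $H\Phi$ agrees with $\Phi_o$ on objects and, up to homotopy, on each arrow.
\end{enumerate}
\end{proposition}
\begin{proof}
i) The representable $N_T$ carries the two adjunctions to adjunctions, naturally in $T$. In particular, products in $N_T\bB$ and $N_T\bC$ are preserved by evaluation at the objects of $T$. These evaluations jointly detect invertibility, which gives the second statement.

ii) Agreement on objects is by definition. For an arrow $f\colon X\to Y$, seen as an object of $N_{[1]}\bB=\Fun([1],U\bB)$, we have $(H\Phi)f=\Phi_{[1]}f$. There is a morphism $1_X\to f$ in $N_{[1]}\bB$ with components $1_X$ and $f$. By naturality of $\Phi$, its image is a morphism $1_{\Phi_oX}\to(H\Phi)f$ with components $1$ and $\Phi_of$. This commutative square is the required homotopy.
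\end{proof}

\section{Precartesian Higher Categories}

\sub\label{pre}
For $0\le k<n$ we define a subcategory $M_k\bB$ of $U\bB$, containing all objects and all equivalences, whose arrows we call \emph{$k$-maps}. Put $M_0=U$. For $k\ge1$, the $k$-maps are the left adjoints in the 2-category $(M_{k-1})_*\bB$. Thus a 1-map is a map, and a $k$-map is an arrow having a right adjoint for which the unit and counit are $(k-1)$-maps. By induction $M_k\colon\Cat_n\to\Cat$ is a functor preserving finite products.

An $n$-category $\bB$ is \emph{$0$-precartesian} if it has finite products. For $k\ge1$ it is \emph{$k$-precartesian} if
\begin{enumerate}
\item[i)] the category $M_k\bB$ has finite products;
\item[ii)] each $(n-1)$-category $\bB(X,Y)$ is $(k-1)$-precartesian.
\end{enumerate}
A functor $F$ between $k$-precartesian $n$-categories is a \emph{$k$-cartesian functor} if $M_kF$ preserves finite products and, when $k\ge1$, its effect on each hom is a $(k-1)$-cartesian functor. We obtain a subcategory $\Pre^k_n$ of $\Cat_n$. It is closed under equivalences and has finite products, formed as in $\Cat_n$.

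\sub\label{squares}
We recall the squares of a 2-category $\bA$ \cite[Chapter 10]{GR}; for the foundations see \cite{Ma,LR}. They form a simplicial category $\Sq\bA$, in which the $q$-simplices of $(\Sq\bA)_m$ are the functors into $\bA$ from the Gray product of $[m]$ and $[q]$. For a simplicial category $E$ satisfying the Segal condition, let $hE$ be the flagged 2-category with
\[(hE)_m=E_m\x_{E_0^{m+1}}(E_0^\simeq)^{m+1}.\]
Its homs are the fibres of $E_1\to E_0\x E_0$. We use these properties.
\begin{enumerate}
\item[S1)] $\Sq$ preserves limits, $\Sq\bA$ satisfies the Segal condition, and there are natural equivalences $(\Sq\bA)_0\simeq U\bA$ and $h\Sq\bA\simeq\bA$.
\item[S2)] The objects of $(\Sq\bA)_1$ are the arrows of $\bA$. For $R\colon X\to A$ and $S\colon Y\to B$, the space of morphisms $\sigma\colon R\to S$ lying over $f\colon X\to Y$ and $u\colon A\to B$ is the space of 2-cells
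\[|\sigma|\colon u\circ R\to S\circ f.\]
We call $\sigma$ a \emph{square over $(f,u)$} and $|\sigma|$ its \emph{cell}.
\item[S3)] Both compositions of squares are homotopic, as maps of spaces, to pasting.
\end{enumerate}
We write $\circ$ for composition of arrows in $\bA$, for whiskering, and for the composition of squares given by the simplicial structure. Juxtaposition denotes composition within $(\Sq\bA)_m$ or within a hom-category. So for $\sigma$ as in S2), $\tau\colon S\to T$ over $(g,v)$, and $\sigma'\colon R'\to S'$ over $(u,w)$, property S3) reads
\begin{equation}\label{paste}
|\tau\sigma|\simeq(|\tau|\circ f)(v\circ|\sigma|),\qquad
|\sigma'\circ\sigma|\simeq(S'\circ|\sigma|)(|\sigma'|\circ R).
\end{equation}

\sub\label{pairs}
By a \emph{pair} $(\bM,\bA)$ we mean a category $\bM$, a 2-category $\bA$, and a functor $\bM\to\bA$, suppressed in the notation, which sends each arrow $f$ to an arrow having a right adjoint $f^*$. A pair is \emph{precartesian} if $\bM$ and the hom-categories of $\bA$ have finite products. To a pair we associate the simplicial category $D=D(\bM,\bA)$ with
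\[D_m=(\Sq\bA)_m\x_{(U\bA)^{m+1}}\bM^{m+1}.\]
The construction is functorial and preserves finite products. We have $D_0=\bM$. We write $\bG=D_1$, as in \cite{CKWW}, and $\iota\colon\bM\to\bG$ for the degeneracy. Then $D_m\simeq\bG\x_\bM\cdots\x_\bM\bG$, and the fibres of $\bG\to\bM\x\bM$ are hom-categories of $\bA$.

By S2) and S3), a square $R\to S$ over $(f,u)$ is cartesian for $\bG\to\bM\x\bM$ if the mate $R\to u^*\circ S\circ f$ of its cell is invertible. Such a square exists for all $S$, $f$, and $u$, so these are exactly the cartesian squares. In particular a square is invertible if and only if $f$, $u$, and its cell are invertible.

The next proposition is proved for bicategories in \cite[Section 3]{CKWW}.

\begin{proposition}\label{G}
For a precartesian pair, $\bG$ has finite products, preserved by $\bG\to\bM\x\bM$. Hence each $D_m$ has finite products, formed componentwise. They are preserved by any morphism of precartesian pairs which preserves finite products in $\bM$ and in the hom-categories.
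\end{proposition}
\begin{proof}
Given $R\colon X\to A$ and $S\colon Y\to B$, write $p$ and $r$ for product projections in $\bM$ and put
\[R\ox S=(p^*\circ R\circ p)\wedge(r^*\circ S\circ r)\colon X\x Y\to A\x B,\]
where $\wedge$ is the product in the hom-category. The projections of $\wedge$ are the mates of squares $R\ox S\to R$ over $(p,p)$ and $R\ox S\to S$ over $(r,r)$. For $T\colon Z\to C$, the resulting map
\[\bG(T,R\ox S)\to\bG(T,R)\x\bG(T,S)\]
lies over an equivalence between mapping spaces of $\bM\x\bM$. It therefore suffices to examine the fibres over each $(f,u)$. Writing $[-,-]$ for spaces of 2-cells, the map on fibres is
\[[u\circ T,(R\ox S)\circ f]\to[p\circ u\circ T,R\circ p\circ f]\x[r\circ u\circ T,S\circ r\circ f].\]
This is an equivalence, because $p\dashv p^*$ and $r\dashv r^*$ and because $-\circ f$, being right adjoint to $-\circ f^*$, preserves products. Likewise, if $I$ is terminal in $\bM$ and $\top$ is terminal in $\bA(I,I)$, then each $[u\circ T,\top\circ f]$ is contractible, so $\top$ is terminal in $\bG$.

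The statement about $D_m$ follows from the Segal condition. The last statement follows from the formulas, since functors preserve adjunctions.
\end{proof}

\sub\label{constraints}
The comparison arrows for the preservation of these products by $\iota$ and by $\circ\colon D_2\to\bG$ lie over identities. They give 2-cells
\[1_I\to\top,\qquad 1_{X\x Y}\to1_X\ox1_Y,\qquad(R'\ox S')\circ(R\ox S)\to(R'\circ R)\ox(S'\circ S),\]
which we call the \emph{constraints} of the pair. For a precartesian bicategory with its maps they are the cells $I^\circ$, $\ox^\circ$, and $\widetilde\ox$ of \cite{CKWW}, being determined by the same equations.

\begin{proposition}\label{simplicial}
For a precartesian pair, $D$ is a simplicial object of $\Cat^\x$ if and only if the constraints are invertible.
\end{proposition}
\begin{proof}
If $1_I\simeq\top$ then $\top\circ\top\simeq\top$. So the constraints are invertible precisely when $\iota$ and $\circ$ preserve finite products. Assume that they do. Products being formed componentwise, it suffices to treat the operators $D_m\to D_1$ given by the edges $a\le b$ of $[m]$. For $a=b$ the operator is a projection followed by $\iota$, and for $b=a+1$ it is a projection. Otherwise it is the operator $D_m\to D_2$ given by $(a,b-1,b)$ followed by $\circ$, and we use induction on $b-a$.
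\end{proof}

The proof of the following lemma is the familiar argument with companions \cite{GP,Sh1}.

\begin{lemma}\label{companion}
Let $\Phi\colon D(\bM,\bA)\to D(\bM',\bA')$ be any morphism of simplicial categories, and let $F=h\Phi$.
\begin{enumerate}
\item[i)] For each arrow $f$ of $\bM$ we have $Ff\cong\Phi_0f$ in $\bA'$.
\item[ii)] If the pairs are precartesian and $\Phi_0$ and $\Phi_1$ preserve finite products, then $F$ preserves finite products in the hom-categories.
\end{enumerate}
\end{lemma}
\begin{proof}
i) For $f\colon X\to Y$, the identity 2-cell of $f$ gives squares $\alpha_f\colon1_X\to f$ over $(1,f)$ and $\beta_f\colon f\to1_Y$ over $(f,1)$. They satisfy $\beta_f\alpha_f\simeq\iota f$ and $\beta_f\circ\alpha_f\simeq1_f$. Applying $\Phi$ and using (\ref{paste}), we find that $|\Phi\alpha_f|\colon\Phi_0f\to Ff$ and $|\Phi\beta_f|\colon Ff\to\Phi_0f$ are mutually inverse.

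ii) For a square $\sigma$ over $(f,u)$, the square $\beta_u\circ\sigma\circ\alpha_f$ lies over identities and is the 2-cell $|\sigma|$. Applying $\Phi$ shows that $F|\sigma|$ and $|\Phi\sigma|$ correspond under the isomorphisms of i). Since $F$ preserves adjunctions and mates, $\Phi_1$ preserves cartesian squares.

Now a cone $R\leftarrow P\to S$ in a hom-category is a product cone precisely when the induced square $P\to R\ox S$, over the diagonals, is cartesian. Similarly $P$ is terminal in its hom-category precisely when the square from $P$ to the terminal object of $\bG$ is cartesian. Both conditions are preserved by $\Phi_1$.
\end{proof}

\begin{theorem}\label{nerve}
For $0\le k<n\le\omega$ there are a small category $J$ with initial object $o$, a functor $N\colon\Cat_n\to\Fun(J,\Cat)$ with full image $\cD$, and a functor $H\colon\cD\to\Cat_n$, with the following properties.
\begin{enumerate}
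\item[i)] $N$ and $H$ preserve finite products, $HN\simeq1$, and $N_o=M_k$. For $\Phi\colon N\bB\to N\bC$, the functor $H\Phi$ agrees with $\Phi_o$ on objects.
\item[ii)] Each $N_j$ carries $\Pre_n^k$ into $\Cat^\x$.
\item[iii)] If $\bB$ and $\bC$ are $k$-precartesian and every component of $\Phi\colon N\bB\to N\bC$ preserves finite products, then $H\Phi$ is a $k$-cartesian functor.
\end{enumerate}
\end{theorem}
\begin{proof}
We use induction on $k$. The case $k=0$ is given by \ref{basenerve} and Proposition \ref{base}. For iii), note that whether two arrows with a common domain form a product cone depends only on their homotopy classes.

Let $k\ge1$, and let $J'$, $o'$, $N'$, $\cD'$, $H'$ be the data for $k-1$ and $n-1$. For an $n$-category $\bB$ and $j\in J'$, let $\bB_j$ be the completion of the flagged 2-category $(N'_j)_*\bB$. Thus $\bB_{o'}=(M_{k-1})_*\bB$, which is already complete. The composites $M_k\bB\to\bB_{o'}\to\bB_j$ make pairs $(M_k\bB,\bB_j)$, naturally in $\bB$ and $j$. Put
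\begin{equation}\label{N}
J=J'\x\Delta\op,\qquad o=(o',[0]),\qquad N_{j,m}\bB=D(M_k\bB,\bB_j)_m.
\end{equation}
Then $N$ preserves finite products and $N_o=M_k$.

The functor $(N'_j)_*\bB\to\bB_j$ is fully faithful, and its domain has the space of objects $\bB^\simeq=(M_k\bB)^\simeq$. So S1) gives a natural equivalence
\[hD(M_k\bB,\bB_j)\simeq(N'_j)_*\bB.\]
By E1) it follows that applying $h$ at each $j$ defines a functor $h\colon\cD\to\Fl\cD'$, with $hN\simeq N'_*$, and this functor preserves finite products. Put $H=H'_*h$. Then $HN\simeq(H'N')_*\simeq1$; in particular $H$ takes its values in $\Cat_n$. Explicitly, $H\Phi$ is $\Phi_o$ on objects, and on the hom $\bB(X,Y)$ it is $H'\Phi^{X,Y}$, where
\[\Phi^{X,Y}\colon N'(\bB(X,Y))\to N'(\bC(\Phi_oX,\Phi_oY))\]
is induced on fibres by the $\Phi_{j,1}$. This proves i).

The hom-categories of $\bB_j$ are the $N'_j(\bB(X,Y))$. So ii) follows from the inductive hypothesis and Proposition \ref{G}.

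In the situation of iii), Lemma \ref{companion} ii) shows that every component of $\Phi^{X,Y}$ preserves finite products. By induction $H'\Phi^{X,Y}$ is a $(k-1)$-cartesian functor. For a $k$-map $f\colon X\to Y$ we have
\[(H\Phi)f=(H'\Phi^{X,Y})f\simeq\Phi^{X,Y}_{o'}f\simeq\Phi_of,\]
by i) for $H'$ and by Lemma \ref{companion} i). Since $\Phi_o$ preserves finite products, so does $M_k(H\Phi)$.
\end{proof}

\section{Cartesian Higher Categories}

\begin{definition}\label{def}
A $k$-precartesian $n$-category $\bB$ is \emph{$k$-cartesian} if either $k=0$, or $k\ge1$ and
\begin{enumerate}
\item[i)] each $\bB(X,Y)$ is $(k-1)$-cartesian;
\item[ii)] the pairs $(M_k\bB,\bB_j)$ of (\ref{N}) have invertible constraints.
\end{enumerate}
We write $\Cart_n^k$ for the full subcategory of $\Pre_n^k$ so determined.
\end{definition}

Theorem \ref{main} will show that the definition does not depend on the choice made in \ref{basenerve}. For $k=1$ it involves only arrows and 2-cells, however large $n$ may be.

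\begin{proposition}\label{k1}
A $1$-precartesian $n$-category is $1$-cartesian if and only if the three families of 2-cells of \ref{constraints} are invertible in $\bB$ itself. A bicategory is $1$-cartesian if and only if it is cartesian in the sense of \cite{CKWW}.
\end{proposition}
\begin{proof}
Condition i) is vacuous. The 2-category $\bB_T$ has the homs $U\Fun(T,\bB(X,Y))$, and $\bB_{[0]}$ is the underlying 2-category of $\bB$. By Propositions \ref{base} and \ref{G}, the evaluations $\bB_T\to\bB_{[0]}$ at the objects of $T$ carry constraints to constraints. They jointly detect invertibility of 2-cells, and the first statement follows.

The only further requirement in \cite{CKWW} is that the products of maps be universal also for non-invertible 2-cells. For maps $f,g\colon Z\to X\x Y$, invertibility of the second constraint gives $g\cong(p^*\circ p\circ g)\wedge(r^*\circ r\circ g)$, with the units as projections. So 2-cells $f\to g$ correspond to pairs of 2-cells $p\circ f\to p\circ g$ and $r\circ f\to r\circ g$. For maps $f,g\colon Z\to I$, the first constraint makes $g\cong\top\circ g$ terminal, so there is just one 2-cell $f\to g$.
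\end{proof}

\begin{proposition}\label{diagram}
A $k$-precartesian $\bB$ is $k$-cartesian if and only if $N\bB$ is a diagram in $\Cat^\x$.
\end{proposition}
\begin{proof}
For $k=0$ this is Proposition \ref{base}. For $k\ge1$ consider the two factors of $J=J'\x\Delta\op$. By Proposition \ref{simplicial}, the arrows of $\Delta\op$ act by finite product preserving functors if and only if \ref{def} ii) holds. An arrow $j\to j'$ of $J'$ gives a morphism of pairs which is the identity on $M_k\bB$. By Proposition \ref{G} and Lemma \ref{companion} ii), it preserves finite products in all the $D_m$ if and only if every $N'_j(\bB(X,Y))\to N'_{j'}(\bB(X,Y))$ does so. By induction, this holds for all arrows of $J'$ if and only if \ref{def} i) holds.
\end{proof}

\sub
An $E_l$-monoidal structure on a $k$-precartesian $\bB$ is \emph{compatible} if its unit $\one\to\bB$ and its multiplication $\bB\x\bB\to\bB$ are $k$-cartesian functors. Every operation of $E_l$ is homotopic to a composite of these two and a permutation. So a compatible structure is the same thing as an $E_l$-monoid structure in $\Pre_n^k$, and the compatible structures form a union of components of the space of all $E_l$-monoidal structures on $\bB$.

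\begin{theorem}\label{main}
For $0\le k<n\le\omega$ and $1\le l\le\infty$, the forgetful functor
\[\Mon_{E_l}(\Pre^k_n)\to\Pre_n^k\]
is fully faithful, with essential image $\Cart_n^k$. In particular:
\begin{enumerate}
\item[i)] every $k$-cartesian $n$-category is symmetric monoidal, and its space of compatible $E_l$-monoidal structures is contractible;
\item[ii)] every $k$-cartesian functor between $k$-cartesian $n$-categories is $E_l$-monoidal, uniquely up to contractible choice.
\end{enumerate}
Moreover, a $k$-precartesian $n$-category is $k$-cartesian as soon as it has a unital multiplication in $\Pre_n^k$.
\end{theorem}
\begin{proof}
We begin with the last statement. By Theorem \ref{nerve} ii), a unital multiplication on $\bB$ in $\Pre_n^k$ induces one on each $N_j\bB$ in $\Cat^\x$. Its unit is therefore terminal, and its $\kappa$ is invertible by Lemma \ref{EH}. The functors $N_j\bB\to N_{j'}\bB$ preserve unit and multiplication, so by the same lemma they preserve finite products. By Proposition \ref{diagram}, $\bB$ is $k$-cartesian.

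Proposition \ref{diagram} also shows that the full subcategory $\Cart_n^k$ is closed under finite products. Hence $\Mon_{E_l}(\Pre_n^k)=\Mon_{E_l}(\Cart_n^k)$, and by \ref{semi} it remains only to show that $\Cart_n^k$ is semiadditive.

Let $\cD^\x$ be the full subcategory of $\Fun(J,\Cat^\x)$ given by the $N\bB$ with $\bB$ $k$-cartesian. It is closed under finite products and so is semiadditive. By Theorem \ref{nerve} ii) and iii), $N$ and $H$ restrict to finite product preserving functors
\[\Cart_n^k\to\cD^\x\to\Cart_n^k\]
whose composite is equivalent to the identity. Now apply Lemma \ref{retract}.
\end{proof}

\sub\label{canon}
We call the compatible symmetric monoidal structure \emph{canonical} and write it $(\ox,I)$. By Lemma \ref{EH} it induces the cartesian product on every $N_j\bB$. So it is the product of $M_k\bB$ on objects and, for $k\ge1$, is given on arrows by the formula in the proof of Proposition \ref{G}. For bicategories, the existence clause with $k=0$ and with $k=1$ gives back Theorems 2.15 and 4.6 of \cite{CKWW}.

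\begin{example}\label{spans}
For a category $\cE$ with finite limits let $\Span_k\cE$ be the $(k+1)$-category of $k$-fold iterated spans, with morphisms of such spans as top cells (see \cite{H2}). Thus $\Span_0\cE=\cE$, the homs of $\Span_k\cE$ are the $\Span_{k-1}(\cE_{/X\x Y})$, and $\Span_k$ is a product preserving functor on categories with finite limits and left exact functors.

The left adjoints in $\Span_1\cE$ are the spans $X\leftarrow S\to Y$ with invertible left leg. Such a span is left adjoint to its reverse. Conversely, precomposition with a left adjoint preserves the terminal span into $1$, so that $S\to X$ is terminal in $\cE_{/X}$. By induction, $(M_{k-1})_*\Span_k\cE\simeq\Span_1\cE$ and $M_k\Span_k\cE\simeq\cE$. Hence $\Span_k$ takes its values in $\Pre_{k+1}^k$. It carries the product of $\cE$ to a unital multiplication there, so $\Span_k\cE$ is $k$-cartesian.

For $k\ge2$ every arrow of $\Span_k\cE$ has a right adjoint \cite[12.3]{H2}. This is the reason for introducing $k$-maps.
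\end{example}

\section{Cartesian Higher Categories with Duals}

\sub\label{setting}
Let $k\ge1$ and let $\bB$ be a $k$-cartesian $n$-category. We say that $\bB$ \emph{has duals} if for each object $Y$ there are an object $Y^\vee$ and arrows
\[\eta\colon I\to Y^\vee\ox Y,\qquad\epsilon\colon Y\ox Y^\vee\to I\]
for which $(\epsilon\ox Y)\circ(Y\ox\eta)$ and $(Y^\vee\ox\epsilon)\circ(\eta\ox Y^\vee)$ are equivalent to identities. No adjoints for arrows are asked for. Assume that $\bB$ has duals, and let $\bx$ be \emph{any} monoidal structure on $\bB$ with unit $I$. Our aim is to show that $\bx$ is compatible.

Fix $j\in J'$ and write $(\bM,\bA)=(M_k\bB,\bB_j)$ and $D=D(\bM,\bA)$. All these constructions preserve finite products, so $\ox$ and $\bx$ induce monoidal structures on $\bM$, $\bA$, and $D$. For squares we have
\[|\sigma\ox\tau|\cong|\sigma|\ox|\tau|,\qquad|\sigma\bx\tau|\cong|\sigma|\bx|\tau|.\]
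The duals persist in $\bA$, since $U\bB\to\bA$ is symmetric monoidal. By \ref{canon}, $\ox$ is the cartesian product of each $D_m$, and the common unit is its terminal object.

Within tensor products and subscripts, an object stands also for its identity arrow, an arrow of $\bA$ for its identity square, and an arrow $f$ of $\bM$ for the square $\iota f$ when a square is called for. We suppress the unit constraints and the associativity of $\ox$.

\sub\label{lambda}
In any category with finite products $\ox$, and with a monoidal structure $\bx$ whose unit is terminal, we have $\kappa_{x,y}\colon x\bx y\to x\ox y$ as in \ref{kappa}. The arrow $\kappa_{x,y}\ox z$ is the pullback of $\kappa_{x,y}$ along the projection $x\ox y\ox z\to x\ox y$. So the naturality square of $\kappa$ at the projection $y\ox z\to y$ provides an arrow
\[\lambda_{x,y,z}\colon x\bx(y\ox z)\to(x\bx y)\ox z\]
together with a homotopy
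\begin{equation}\label{l1}
\kappa_{x,y\ox z}\simeq(\kappa_{x,y}\ox z)\,\lambda_{x,y,z}.
\end{equation}
In particular $\lambda_{x,1,z}\simeq\kappa_{x,z}$ and $\lambda_{x,y,1}\simeq1$. Pasting the naturality squares at $y\ox z\ox w\to y\ox z\to y$ gives
\begin{equation}\label{l2}
\lambda_{x,y,z\ox w}\simeq(\lambda_{x,y,z}\ox w)\,\lambda_{x,y\ox z,w}.
\end{equation}
This is a homotopy \emph{over} $x\ox y\ox z\ox w$; that is, it is compatible with the three instances of (\ref{l1}) involved. Finally, if $a$ is the associator of $\bx$ then
\begin{equation}\label{l3}
\kappa_{x\bx y,z}\simeq\lambda_{x,y,z}\,(x\bx\kappa_{y,z})\,a_{x,y,z}.
\end{equation}
Indeed, by the naturality of $a$ and its coherence with the unit, on each side the component into $x\bx y$ is induced by $z\to1$, and the component into $z$ is induced by $x\bx y\to1$.

We perform these constructions on the four projections in the category of simplicial functors $D^4\to D$. That category is monoidal under $\bx$. It has finite products, formed levelwise, since it is a limit of the categories $\Fun(D_m^4,D_{m'})$ along functors which preserve them. Hence $\kappa$, $\lambda$, and the homotopies above are defined on every $D_m$, compatibly with the simplicial operators. Thus, for $R\colon X\to A$ and $S\colon Y\to B$, we have a square $\kappa_{R,S}$ with cell
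\[|\kappa_{R,S}|\colon\kappa_{A,B}\circ(R\bx S)\to(R\ox S)\circ\kappa_{X,Y},\]
and
\begin{equation}\label{functorial}
\kappa_{R'\circ R,S'\circ S}\simeq\kappa_{R',S'}\circ\kappa_{R,S},\qquad\kappa_{1_X,1_Y}\simeq\iota\kappa_{X,Y}.
\end{equation}
Likewise we have squares $\lambda_{R,S,T}$. We shall first prove that the cells of all these squares are invertible, and only afterwards that the $\kappa_{X,Y}$ are equivalences. The calculations take place in the homotopy bicategory of $\bA$.

Call a 2-cell \emph{structural} if it is built from invertible 2-cells and the cells $|\kappa_{R,S}|$ and $|\lambda_{R,S,T}|$ by composition, by whiskering, and by applying functors $-\ox Z$.

\begin{lemma}\label{key}
For each arrow $R\colon X\to A$ and each object $Y$ there is a structural 2-cell $s$ for which $|\kappa_{R,Y}|\,s$ is invertible.
\end{lemma}
\begin{proof}
The idea is to write the identity of $Y$ as a zigzag, and to let $R$ act first after $\epsilon$ and then before it. Put $E=Y\ox Y^\vee$, $W=X\bx Y$, and $c=\kappa_{X,Y}\colon W\to X\ox Y$, and let
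\[Q=\lambda_{X,E,Y}\circ\bigl(X\bx(Y\ox\eta)\bigr)\colon W\to(X\bx E)\ox Y.\]
By (\ref{l2}), the cell of $\lambda_{X,Y,\eta}$ is a structural 2-cell
\[\gamma\colon(\lambda_{X,Y,Y^\vee}\ox Y)\circ Q\to W\ox\eta.\]
Let $\Theta_R$ be the composite
\begin{align*}
\bigl((R\bx\epsilon)\ox Y\bigr)\circ Q
&\longrightarrow(R\ox\epsilon\ox Y)\circ(\kappa_{X,E}\ox Y)\circ Q\\
&\longrightarrow(R\ox\epsilon\ox Y)\circ(c\ox Y^\vee\ox Y)\circ(W\ox\eta),
\end{align*}
in which the first step is given by $|\kappa_{R,\epsilon}|\ox Y$ and the second by (\ref{l1}) and $\gamma$. We make three observations.

(a) Since $(\epsilon\ox Y)\circ(Y\ox\eta)\simeq1_Y$, the square $\kappa_{X,\epsilon\ox Y}\circ\kappa_{X,Y\ox\eta}$ has an invertible cell, by (\ref{functorial}). By (\ref{l1}) its two factors are
\[(\kappa_{X,\epsilon}\ox Y)\,\lambda_{X,\epsilon,Y}\qquad\text{and}\qquad(c\ox\eta)\,\lambda_{X,Y,\eta}.\]
These factorize their common side $\kappa_{X,E\ox Y}$ in two ways. Because (\ref{l2}) is a homotopy over $X\ox E\ox Y$, the two factorizations are matched by the very instances of (\ref{l2}) and (\ref{l1}) used to define $\gamma$ and $\Theta_{1_X}$. So by (\ref{paste}) the invertible cell in question is
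\[\Theta_{1_X}\,s_0,\qquad\text{where}\quad s_0=|\lambda_{X,\epsilon,Y}|\circ\bigl(X\bx(Y\ox\eta)\bigr),\]
followed by a whiskering of the invertible cell of $c\ox\eta$. Thus $\Theta_{1_X}s_0$ is invertible, with $s_0$ structural.

(b) By (\ref{functorial}) we have $\kappa_{R,\epsilon}\simeq\kappa_{R,I}\circ\kappa_{X,\epsilon}$, and $\kappa_{R,I}$ is the identity square of $R$ up to the unit constraints. So $\Theta_R$ is isomorphic to $(R\ox Y)\circ\Theta_{1_X}$. By (a) there is a structural $s_1$ with $\Theta_Rs_1$ invertible.

(c) By (\ref{functorial}) and (\ref{l1}) we also have
\[\kappa_{R,\epsilon}\simeq\kappa_{A,\epsilon}\circ\kappa_{R,E}\simeq\kappa_{A,\epsilon}\circ\bigl((\kappa_{R,Y}\ox Y^\vee)\,\lambda_{R,Y,Y^\vee}\bigr).\]
Write $\theta=|\kappa_{R,Y}|$. By (\ref{paste}), $|\kappa_{R,\epsilon}|$ consists of a whiskering of $|\kappa_{A,\epsilon}|$, then a whiskering of $|\lambda_{R,Y,Y^\vee}|$, and lastly
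\[(A\ox\epsilon)\circ(\theta\ox Y^\vee)\circ\lambda_{X,Y,Y^\vee}.\]
Here the side $\kappa_{X,E}$ has been factorized by (\ref{l1}), as it is in the definition of $\Theta_R$. Within $\Theta_R$ this last step is followed by $\gamma$. The two act on different factors of the composite arrow, so they may be interchanged. We obtain $\Theta_R\cong\theta's_2$, with $s_2$ structural and
\[\theta'=(A\ox\epsilon\ox Y)\circ(\theta\ox Y^\vee\ox Y)\circ(W\ox\eta)
\cong(A\ox\epsilon\ox Y)\circ(A\ox Y\ox\eta)\circ\theta\cong\theta.\]
By (b), $\theta's_2s_1$ is invertible, and this proves the lemma.
\end{proof}

\sub\label{V}
Keep the notation $E$, $W$, $c$. Let $\bar\eta\colon I\to Y\ox Y^\vee$ and $\bar\epsilon\colon Y^\vee\ox Y\to I$ be obtained from $\eta$ and $\epsilon$ by the symmetry of $\ox$. Define $V_{X,Y}\colon X\ox Y\to X\bx Y$ by
\[V_{X,Y}=(W\ox\bar\epsilon)\circ(\lambda_{X,Y,Y^\vee}\ox Y)\circ\bigl((X\bx\bar\eta)\ox Y\bigr).\]
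Using (\ref{l1}) and $|\kappa_{X,\bar\eta}|\ox Y$, we obtain a 2-cell
\begin{equation}\label{cV}
\begin{split}
c\circ V_{X,Y}&\cong(X\ox Y\ox\bar\epsilon)\circ\bigl((\kappa_{X,E}\circ(X\bx\bar\eta))\ox Y\bigr)\\
&\to(X\ox Y\ox\bar\epsilon)\circ(X\ox\bar\eta\ox Y)\cong1_{X\ox Y}.
\end{split}
\end{equation}

Let $\cP$ denote either the class of 2-cells which are split epimorphisms or the class of invertible 2-cells. Each is closed under composition, whiskering, and retracts, and is preserved by all functors. In each, if $\beta\alpha$ and $\alpha$ lie in $\cP$ then so does $\beta$.

\begin{lemma}\label{transfer}
If every $|\kappa_{R,S}|$ lies in $\cP$ then so does every $|\lambda_{R,S,T}|$, and hence so does every structural 2-cell.
\end{lemma}
\begin{proof}
Let $R$, $S$, $T$ have domains $X$, $Y$, $Z$, and put $f=X\bx\kappa_{Y,Z}$. The square $R\bx\kappa_{S,T}$ has its cell in $\cP$, and has $f$ as its side between the domains. By (\ref{l3}) the cell of $\lambda_{R,S,T}(R\bx\kappa_{S,T})$ lies in $\cP$. It follows by (\ref{paste}) that $|\lambda_{R,S,T}|\circ f$ lies in $\cP$.

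The hypothesis also makes (\ref{cV}) a split epimorphism, for all pairs of objects. So the identity of $Y\ox Z$ is a retract of $\kappa_{Y,Z}\circ V_{Y,Z}$, and the identity of $X\bx(Y\ox Z)$ is a retract of $f\circ(X\bx V_{Y,Z})$. Therefore $|\lambda_{R,S,T}|$ is a retract of $|\lambda_{R,S,T}|\circ f\circ(X\bx V_{Y,Z})$, which lies in $\cP$.
\end{proof}

\begin{proposition}\label{natural}
All the cells $|\kappa_{R,S}|$ and $|\lambda_{R,S,T}|$ are invertible.
\end{proposition}
\begin{proof}
Everything proved so far applies equally to the reversed monoidal structure $(x,y)\mapsto y\bx x$. Its $\kappa_{x,y}$ is our $\kappa_{y,x}$, up to the symmetry of $\ox$.

By Lemma \ref{key} each $|\kappa_{R,Y}|$ is a split epimorphism, and by reversal so is each $|\kappa_{A,S}|$. Since $\kappa_{R,S}\simeq\kappa_{A,S}\circ\kappa_{R,Y}$, so is each $|\kappa_{R,S}|$. By Lemma \ref{transfer}, every structural 2-cell is then a split epimorphism.

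Now return to Lemma \ref{key}. The 2-cell $s$ found there is a split monomorphism, and we have just seen that it is a split epimorphism. So it is invertible, and therefore $|\kappa_{R,Y}|$ is invertible. By reversal and composition, as before, every $|\kappa_{R,S}|$ is invertible. A second application of Lemma \ref{transfer} completes the proof.
\end{proof}

The next step is the argument by which an oplax module functor over a rigid monoidal category is shown to be strong; see \cite{DSS}.

\begin{proposition}\label{equiv}
Each $\kappa_{X,Y}$ is an equivalence in $\bA$.
\end{proposition}
\begin{proof}
The 2-cell (\ref{cV}) is now invertible, so $c\circ V_{X,Y}\cong1$. On the other side, since $c\simeq\lambda_{X,I,Y}$,
\begin{align*}
V_{X,Y}\circ c
&\cong(W\ox\bar\epsilon)\circ(\lambda_{X,Y,Y^\vee}\ox Y)\circ\lambda_{X,E,Y}\circ\bigl(X\bx(\bar\eta\ox Y)\bigr)\\
&\cong(W\ox\bar\epsilon)\circ\lambda_{X,Y,Y^\vee\ox Y}\circ\bigl(X\bx(\bar\eta\ox Y)\bigr)\\
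&\cong\bigl(X\bx(Y\ox\bar\epsilon)\bigr)\circ\bigl(X\bx(\bar\eta\ox Y)\bigr)\cong1_W.
\end{align*}
The steps use, in order, the invertibility of $|\lambda_{X,\bar\eta,Y}|$, the homotopy (\ref{l2}), the invertibility of $|\lambda_{X,Y,\bar\epsilon}|$, and a zigzag identity.
\end{proof}

\begin{theorem}\label{rigid}
Let $1\le k<n\le\omega$, and let $\bB$ be a $k$-cartesian $n$-category with duals. Then every monoidal structure on $\bB$ whose unit is equivalent to $I$ is compatible. Consequently, for $1\le l\le\infty$, the space of all $E_l$-monoidal structures on $\bB$ with unit equivalent to $I$ is contractible.
\end{theorem}
\begin{proof}
Let $\bx$ be such a structure. Proposition \ref{equiv} with $j=o'$ shows that each $\kappa_{X,Y}$ is an equivalence in $U\bB$, and hence in $M_k\bB$. For every $j$, Proposition \ref{natural} then shows that the squares $\kappa_{R,S}$ have invertible sides and cells, so that they are invertible. By the Segal condition, $\kappa$ is invertible in every $N_{j,m}\bB$.

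By Lemma \ref{EH}, every component of $N(\bx)\colon N(\bB\x\bB)\to N\bB$ preserves finite products. By Theorem \ref{nerve} iii), the functor $\bx\simeq HN(\bx)$ is $k$-cartesian. So is its unit, which is that of the canonical structure. Thus $\bx$ is compatible.

An $E_l$-monoidal structure is compatible when its underlying monoidal structure is so, and every compatible structure has unit $I$. The second statement therefore follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}
Each of the following has exactly one monoidal structure with unit $1$, up to contractible choice, and that structure extends uniquely to a braided and to a symmetric one:
\begin{enumerate}
\item[i)] the bicategory of relations in a regular category;
\item[ii)] the bicategory of ordered sets and order ideals;
\item[iii)] the bicategory of small ordinary categories and profunctors;
\item[iv)] $\Span_k\cE$, for $k\ge1$ and any category $\cE$ with finite limits.
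\end{enumerate}
\end{corollary}
\begin{proof}
The first three are cartesian bicategories \cite{CW,Pa}, and the last is $k$-cartesian by Example \ref{spans}. The dual of an object is the object itself in i) and iv), and is its opposite in ii) and iii); see \cite{CW,H2,Sta}.
\end{proof}

The condition on the unit cannot be omitted from Theorem \ref{rigid}, since sets and relations are also monoidal under disjoint union. Nor can the duals be omitted, even if far more is assumed of $\bx$.

\begin{proposition}\label{counter}
There is a locally ordered cartesian bicategory $\bB$ with a symmetric monoidal structure $\bx$ which coincides with the canonical one on the subbicategory of maps, and for which $(\bB,\bx)$ is not monoidally equivalent to $(\bB,\ox)$.
\end{proposition}
\begin{proof}
Let $L$ be the chain $e<1<\top$. It is a commutative semiring with meet as addition, $\top$ as zero, $1$ as unit, and $ee=e$. Let $\bB'$ have the natural numbers as objects and the matrices over $L$, ordered entrywise, as arrows. Its hom-posets have finite meets.

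The projections from $m+m'$ to $m$ and to $m'$ are left adjoint to the inclusions, and the unique arrow $m\to0$ is a map. If $f$ and $g$ are maps with the same domain then $\binom fg$ has the right adjoint $(f^*\ \,g^*)$, because
\[1\le f^*f\wedge g^*g\qquad\text{and}\qquad
\begin{pmatrix}ff^*&fg^*\\gf^*&gg^*\end{pmatrix}\le\begin{pmatrix}1&\top\\\top&1\end{pmatrix}.\]
So $\bB'$ is precartesian, with products of maps given by addition of objects. The formula for $R\ox S$ gives the block sum $R\oplus S$, which is functorial, and $\bB'(0,0)$ is a singleton. Hence $\bB'$ is cartesian.

Let $\bB''$ have one object and the arrows $e<1$, composed by meet. Its only map is $1$, and it is cartesian with $a\ox b=ab$. Put $\bB=\bB'\x\bB''$. Its arrows are pairs $(R,a)$ with $a\in\{e,1\}$, and $(R,a)\ox(S,b)=(R\oplus S,ab)$. Define $\bx$ to be addition on objects and
\[(R,a)\bx(S,b)=(bR\oplus aS,\ ab)\]
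on arrows. This is monotone, and is functorial because scalars commute with matrices. It is strictly unital, and strictly associative, both triple products being $(bcR\oplus acS\oplus abT,abc)$. The block transpositions, paired with $1$, are natural for it and provide a symmetry. Every map of $\bB$ has second coordinate $1$, so the two structures coincide on maps.

Let $X$ be the object $1$, and let $z$ be the endomorphism of $I=0$ with second coordinate $e$. Write $t=(\top,1)$ for the greatest endomorphism of $X$. In $\bB\x\bB$ we have $(z,t)\wedge(1_I,1_X)=(z,1_X)$, whereas
\[(z\bx t)\wedge(1_I\bx1_X)=(\top,e)\wedge(1,1)=(1,e)\ne(e,e)=z\bx1_X.\]
So $\bx$ is not compatible. Since compatibility is invariant under monoidal equivalence, $(\bB,\bx)$ and $(\bB,\ox)$ are not monoidally equivalent.
\end{proof}

\end{document}
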